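# Rerandomization Down to the Optimal Design: A Sharp Threshold for the Number of Acceptable Assignments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rerandomization discards treatment assignments with poor covariate balance. Tightening its criterion leads eventually to the optimal, essentially deterministic design, under which randomization-based inference is impossible. Existing theory stops at acceptance probabilities that are polynomially small in the sample size $n$, which leave exponentially many assignments. We show that the true boundary lies at order $n$ assignments. Suppose that $K=o(n^{1/3})$ covariates are drawn from a smooth distribution, or are fixed and slightly jittered. Then, under moment conditions, the usual variance formula, limiting distribution and confidence intervals hold whenever the number of acceptable assignments is of larger order than $n$. They hold simultaneously over thresholds and potential outcomes, so the outcomes may be chosen adversarially after the design. Conversely, the limiting distribution fails for every design with $O(n)$ assignments. When $K/\log n\to\infty$, one can require every acceptable assignment to be within a factor $1+o(1)$ of the globally minimal imbalance. This design has the precision of perfect balance, valid Wald intervals, and asymptotically the worst-case mean squared error of complete randomization.

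## 1. Introduction

Randomization gives an experiment a basis for inference that needs no model for the outcomes (Neyman, 1923; Fisher, 1935). A single random draw can nevertheless leave the two groups poorly matched. Morgan and Rubin (2012) formalized the natural remedy, rerandomization, which redraws the assignment until the Mahalanobis distance between the covariate means falls below a threshold. Li, Ding and Rubin (2018) derived the resulting limit law of the difference-in-means estimator and showed that precision improves as the threshold decreases.

The smallest threshold gives an optimally balanced design, in the spirit of Kasy (2016) and Kallus (2018). With continuous covariates only one or two assignments then remain, and the randomization distribution is useless. Johansson, Rubin and Schultzberg (2021) and Kallus (2021) debated how much randomness should be kept. Kapelner et al. (2021) and Nordin and Schultzberg (2022) warned that a small acceptance set may leave unobserved variables badly imbalanced.

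Wang and Li (2022) gave an asymptotic compromise. They let the acceptance probability vanish, provided that it dominates a Berry–Esseen error. Their bounds allow polynomial decay in $n$, and yield the precision of perfect balance for $o(\log n)$ covariates. There are exponentially many assignments, however, so nearly the whole range between their designs and the optimal design was left open.

This paper determines how far rerandomization can go. Retaining the best $N_n$ assignments is enough if $N_n/n\to\infty$, and no design with $O(n)$ assignments is enough. Thus the acceptance probability may be any quantity of larger order than $n/\binom n{n_1}$, where $n_1$ is the size of the treated group. We need the covariates to be continuously distributed, which the experimenter can arrange by jittering. We assume no distribution for the potential outcomes.

Section 2 gives the framework and reviews related work. Section 3 states the main theorem and its converse. Section 4 treats nearly optimal designs, and Section 5 treats confidence intervals. Section 6 examines the conditions, and Section 7 concludes. The Supplement contains all proofs.

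## 2. Framework, Notation and Literature Review

### 2.1. Potential outcomes and the estimator

Unit $i$ has potential outcomes $Y_i(1),Y_i(0)$ and covariates $X_i\in\mathbb R^K$, where $K\ge1$ may depend on $n$. The estimand is $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. Put $n_0=n-n_1$ and $r_z=n_z/n$. Let $\mathcal Z$ be the set of $z\in\{0,1\}^n$ with $n_1$ ones. The completely randomized experiment (CRE) is uniform on $\mathcal Z$. The estimator $\hat\tau$ is the difference between the mean observed outcomes of the two groups.

Let $S_1^2,S_0^2$ and $S_X^2$ be the finite population variances and covariance matrix, with divisor $n-1$. Let $H$ be the orthogonal projection of $\mathbb R^n$ onto the span of the centered covariates. Write $\tilde y$ for the centered vector with entries $r_0Y_i(1)+r_1Y_i(0)$, assumed nonzero, and define
$$
V_{\tau\tau}=\frac{\|\tilde y\|^2}{n(n-1)r_1r_0},\qquad R^2=\frac{\|H\tilde y\|^2}{\|\tilde y\|^2},\qquad \ell_Y=\frac{\max_i\tilde y_i^2}{\|\tilde y\|^2}.
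$$
Here $V_{\tau\tau}$ is the variance of $\hat\tau$ under the CRE. The requirement $\ell_Y\to0$ is the usual condition for asymptotic normality under the CRE.

### 2.2. Covariate imbalance and acceptance sets

If $\bar X_1,\bar X_0$ are the group means under $z$, the Mahalanobis distance is
$$
M(z)=nr_1r_0\,(\bar X_1-\bar X_0)^\top S_X^{-2}(\bar X_1-\bar X_0).
$$
Rerandomization with threshold $a$ (ReM) is uniform on $\mathcal A_a=\{z\in\mathcal Z:M(z)\le a\}$. Write $N_a=|\mathcal A_a|$ and $p_a=\mathbb P(\chi^2_K\le a)$. The symbols $\mathbb P_a$ and $\mathbb E_a$ refer to this uniform draw, with covariates and potential outcomes held fixed.

### 2.3. Existing results and the remaining gap

Let $L_{K,a}$ be the first coordinate of a standard Gaussian vector in $\mathbb R^K$ conditioned to have squared norm at most $a$. Let $v_{K,a}$ be its variance, and let $\varepsilon_0$ be an independent standard Gaussian variable. For fixed $K$ and $a$, Li, Ding and Rubin (2018) showed that $V_{\tau\tau}^{-1/2}(\hat\tau-\tau)$ is approximately distributed as
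$$
\sqrt{1-R^2}\,\varepsilon_0+\sqrt{R^2}\,L_{K,a}. \tag{1}
$$
Wang and Li (2022) extended (1) to $p_a/\Delta_n\to\infty$, where $\Delta_n$ is the error of Gaussian approximation over convex sets under the CRE. Wang and Li (2023) use an analogous condition for choosing the best of many draws. Berry–Esseen bounds for $\Delta_n$ are at best of order $n^{-1/2}$, so this route cannot reach small acceptance sets.

Other designs also combine balance with randomness. Examples are the Gram–Schmidt walk (Harshaw et al., 2024; Chatterjee, Dey and Goswami, 2023; Cytrynbaum, 2026) and the Ising design of Guo, Spielman and Zhang (2026). Those results do not describe the set of best-balanced assignments.

The closest mathematical work concerns random number partitioning. Karmarkar et al. (1986) and Turner, Meka and Rigollet (2020) studied the minimal imbalance. For one covariate, Borgs, Chayes and Pittel (2001) and Borgs et al. (2009) showed that a fixed number of best partitions behave like independent draws. We need a growing number of assignments, and control of their empirical distribution in all $n$ directions at once.

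## 3. Asymptotic Property of Rerandomization with Few Acceptable Assignments

### 3.1. Asymptotic distribution and mean squared error

The first condition concerns only the covariates and the group sizes.

**Condition 1.** There are constants $C_0\ge2$, $\alpha_0>0$ and sequences $\sigma_n\in(0,1]$, $b_n\ge1$ such that:

(i) $X_1,\dots,X_n$ are independent, have densities bounded by $n^{C_0K}$, and satisfy $|\mathbb Ee^{\mathrm it^\top X_i}|\le(1+\sigma_n^2\|t\|^2)^{-\alpha_0}$ for all $t$;

(ii) with probability tending to one, $\|\bar X\|\le n^{C_0}$, the eigenvalues of $S_X^2$ lie in $[1/C_0,C_0]$, and $\sup_{\|v\|=1}n^{-1}\sum_i|v^\top(X_i-\bar X)|^3\le b_n$;

(iii) $\min(r_1,r_0)\ge1/C_0$ and $b_n^2K\max\{K^2,\sigma_n^{-2}\log n\}/n\to0$.

Since $M$ is affinely invariant, it suffices that Condition 1 hold after a nonrandom affine transformation. Section 6 gives examples. The second condition replaces the requirement $p_a/\Delta_n\to\infty$.

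**Condition 2.** The integers $N_n\le|\mathcal Z|$ satisfy $N_n/n\to\infty$.

Below, $\sup_a$ and $\inf_a$ run over all thresholds with $N_a\ge N_n$. Convergence in probability refers to the covariates.

**Theorem 1.** *Under Conditions 1 and 2, the following quantities converge to zero in probability.*

*(i)* $\displaystyle\sup_a\Big|\frac{N_a}{p_a|\mathcal Z|}-1\Big|$.

*(ii) With $\sup_Y$ taken over all potential outcomes,*
$$
\sup_a\sup_Y\left[\frac{|\mathbb E_a\hat\tau-\tau|}{V_{\tau\tau}^{1/2}}+\left|\frac{\mathbb E_a(\hat\tau-\tau)^2}{V_{\tau\tau}}-\{1-(1-v_{K,a})R^2\}\right|\right].
$$

*(iii) For any $\rho<1$ and $\epsilon_n\to0$, with $\sup_Y$ taken over all potential outcomes such that $R^2\le\rho$ and $\ell_Y\le\epsilon_n$,*
$$
\sup_a\sup_Y\sup_{u\in\mathbb R}\Big|\mathbb P_a\{V_{\tau\tau}^{-1/2}(\hat\tau-\tau)\le u\}-\mathbb P\{\sqrt{1-R^2}\,\varepsilon_0+\sqrt{R^2}\,L_{K,a}\le u\}\Big|.
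$$

The suprema are taken after the covariates are realized. The potential outcomes may therefore depend arbitrarily on the covariates and on the list of acceptable assignments. The randomness of the covariates serves only to exclude exceptional configurations, and inference rests on the treatment assignment alone.

Part (ii) addresses the concern about unobserved variables. The worst-case mean squared error relative to the CRE tends to one, even if only $n\log\log n$ assignments are acceptable.

### 3.2. A matching lower bound

Condition 2 cannot be weakened, for ReM or for any other design.

**Theorem 2.** *Let $K+1\le n/4$ and let $S_X^2$ be nonsingular. For any distribution on $\mathcal Z$ with at most $N$ support points, there are potential outcomes $Y_i(1)=Y_i(0)\in[-1,1]$ with $R^2=0$ and $\ell_Y\le4/n$ such that*
$$
\mathbb P(\hat\tau=\tau)\ge\min\{1,\lfloor n/2\rfloor/N\}.
$$

If $N=O(n)$, the law of $\hat\tau$ thus has an atom that does not vanish. It stays at positive Kolmogorov distance from every continuous law, including (1).

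### 3.3. Idea of the proof

We first smooth the acceptance region at a coarse scale, where a local limit theorem applies. We then show that the exact and smoothed acceptance probabilities nearly agree jointly for tuples of order $n$ assignments, unless the tuple is almost linearly dependent. After thinning the acceptance set to $\lambda n$ points, with $\lambda$ large and fixed, this controls moments of order $n/\log\lambda$. A Gaussian change of measure turns these moments into a bound that is uniform over outcomes.

Several ingredients have precedents. Factorial moments and the separation of dependent tuples appear in the partitioning papers above. Our bound on dependent tuples is a robust version of a phenomenon found by Odlyzko (1988). The change of measure is the PAC-Bayesian device of Oliveira (2016) and Catoni and Giulini (2017). The separate treatment of large projections follows Bourgain (1999).

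## 4. Optimal Rerandomization with Nearly Minimal Imbalance

Let $M_{(1)}\le M_{(2)}\le\cdots$ be the ordered values of $M$ on $\mathcal Z$. The optimal design attains $M_{(1)}$.

**Corollary 1.** *Assume Conditions 1 and 2 and $\log N_n=o(n)$, and take $a=M_{(N_n)}$.*

*(i) We have $a\to0$ in probability. Theorem 1(ii) and (iii) hold for this threshold with $v_{K,a}$ and $L_{K,a}$ replaced by zero.*

*(ii) With probability tending to one, $M_{(N_n)}\le N_n^{3/K}M_{(1)}$.*

By (i), the estimator is asymptotically Gaussian with the variance $V_{\tau\tau}(1-R^2)$ of perfect balance. No logarithmic restriction on $K$ is needed.

For (ii), take $N_n=n^2$ and $K/\log n\to\infty$. Every acceptable assignment then solves the optimal design problem up to a factor $1+o(1)$. In this regime, keeping enough randomness for inference costs asymptotically nothing, even by the optimal design's own criterion.

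## 5. Large-sample Inference under Rerandomization

We use the interval of Wang and Li (2022). Let $w_i=S_X^{-1}(X_i-\bar X)$. In group $z$, let $s_z^2$ be the sample variance of the outcome and $s_{z,w}$ its sample covariance with $w_i$. Define
$$
\hat V_\perp=\max\Big\{0,\sum_{z=0,1}\frac{s_z^2-\|s_{z,w}\|^2}{n_z}\Big\},\qquad \hat V_\parallel=\frac{\|r_0s_{1,w}+r_1s_{0,w}\|^2}{nr_1r_0}.
$$
Let $q_\beta(v,v')$ be the $\beta$ quantile of $\sqrt v\,\varepsilon_0+\sqrt{v'}L_{K,a}$. The interval is $\hat{\mathcal C}_\alpha=\hat\tau\pm q_{1-\alpha/2}(\hat V_\perp,\hat V_\parallel)$.

Write $S^2_{\tau\setminus X}$ for the residual variance of the individual effects after linear projection on the covariates. Put
$$
\omega_Y=\frac{K(S_1^2+S_0^2)\max_{z,i}\{Y_i(z)-\bar Y(z)\}^2}{n^3V_{\tau\tau}^2}.
$$
For bounded outcomes with $nV_{\tau\tau}$ bounded below, $\omega_Y=O(K/n)$.

**Theorem 3.** *Assume Conditions 1 and 2. Fix $\alpha\in(0,1)$, $\rho<1$ and $\epsilon_n\to0$. With $\inf_Y$ taken over all potential outcomes such that $R^2\le\rho$ and $\omega_Y\le\epsilon_n$,*
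$$
\inf_a\inf_Y\mathbb P_a(\tau\in\hat{\mathcal C}_\alpha)\ge1-\alpha-o_{\mathbb P}(1).
$$
*Over those outcomes that also satisfy $S^2_{\tau\setminus X}\le\epsilon_nnV_{\tau\tau}$, the coverage converges to $1-\alpha$ uniformly, in probability. For the threshold in Corollary 1, both statements also hold for the Wald interval with variance estimate $\hat V_\perp$.*

## 6. Regularity Conditions and Practical Implications

**Proposition 1.** *Let $r_1$ and $r_0$ be bounded away from zero. Condition 1 holds in each of the following cases.*

*(a) $K$ is fixed and the $X_i$ are i.i.d. from a fixed law with a bounded density. For some $\epsilon>0$, this law has a finite moment of order $2+\epsilon$ and a characteristic function that is $O(\|t\|^{-\epsilon})$.*

*(b) The $X_i$ are i.i.d., isotropic and log-concave, and $K^3/n\to0$.*

*(c) $X_i=x_i+\sigma_nG_i$, where the $G_i$ are independent standard Gaussian vectors and the nonrandom $x_i$ satisfy the bounds in Condition 1(ii) with bounded $b_n$. Moreover, $K^3/n\to0$, $\sigma_n\to0$ and $n\sigma_n^2/(K\log n)\to\infty$.*

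*In case (c), jittering changes $R^2$ by $o_{\mathbb P}(1)$, uniformly over outcomes.*

Case (c) assumes no sampling model and covers discrete covariates. The experimenter jitters once, and the conclusions hold conditionally on the jitter. This is a smoothed analysis in the sense of Spielman and Teng (2004).

Some smoothness assumption is necessary. Let $8$ divide $n$, let $n_1=n/2$, and let $X_i=B_i+C_i/n$, where $(B_i,C_i)$ takes the four values in $\{\pm1\}^2$ equally often. Then $M=0$ exactly when both $B$ and $C$ are balanced, which holds for a fraction of order $1/n$ of the assignments. With $Y_i(1)=Y_i(0)=C_i$ we have $R^2\le n^{-2}$, yet $\hat\tau=\tau$ on all of these assignments.

For practice, the relevant quantity is $N_a/n$ rather than the acceptance probability. A fixed number of acceptable assignments suffices for a Fisher randomization test at a fixed level, but not for (1). Theorem 1 also covers samplers designed for tiny acceptance probabilities, such as that of Lu, Zhang and Zhu (2026), to the extent that their output is uniform on $\mathcal A_a$.

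## 7. Conclusion and Discussion

With smooth or jittered covariates, the large-sample theory of rerandomization holds until only order $n$ assignments remain, and no further. Precision and robustness therefore do not conflict asymptotically, except in this last step toward the deterministic design.

Three limitations should be stated. We give no efficient algorithm for listing the best assignments, a task that appears to be computationally hard (Gamarnik and Kızıldağ, 2021). The results are asymptotic and give no practical finite-sample constants. Finally, the condition $K^3=o(n)$ comes from our local limit theorem, and we do not claim that it is sharp.

---

# Supplement

Appendix A1 proves the coarse local limit theorem. Appendix A2 studies tuples of assignments. Appendix A3 derives bounds that are uniform over outcomes, and Appendix A4 proves the results in the main text.

Constants $c,C,c_0,C_1,\dots$ are positive and depend only on $C_0$ and $\alpha_0$. The sample size is taken large after all other parameters are fixed. Condition 1(iii) gives $K^2\log n=o(n)$, $\sigma_n\ge n^{-1/2}$ and $|\mathcal Z|\ge e^{cn}$. Transposes of complex vectors involve no conjugation.

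## A1. A Local Limit Theorem at a Coarse Scale

### A1.1. Notation and technical lemmas

Put
$$
\xi(z)=\frac{z-r_1\mathbf 1}{\sqrt{r_1r_0}},\qquad W(z)=n^{-1/2}\sum_i\xi_i(z)X_i,\qquad S^2=(1-1/n)S_X^2 .
$$
Then $\mathbf 1^\top\xi=0$, $\|\xi\|^2=n$, and
$$
M=(1-1/n)\|S^{-1}W\|^2,\qquad V_{\tau\tau}^{-1/2}(\hat\tau-\tau)=(1-1/n)^{1/2}\,\tilde y^\top\xi/\|\tilde y\|. \tag{A1}
$$
Let $O$ have rows $n^{-1/2}(X_i-\bar X)^\top S^{-1}$, so that $H=OO^\top$. The matrix $U=(n^{-1/2}\mathbf 1,O)$ has orthonormal columns. Write $y_\perp=(I-UU^\top)y$. The bounds in Condition 1(ii) imply
$$
\|U\mathbf t\|_3^3\le Cb_nn^{-1/2}\|\mathbf t\|^3\qquad(\mathbf t\in\mathbb C^{K+1}). \tag{A2}
$$
In particular, $\max_iH_{ii}\to0$. Rescaling the Gaussian integral gives
$$
p_{sa}\le s^{K/2}p_a\qquad(s\ge1). \tag{A3}
$$

Let $\eta\in\mathbb R^n$ have independent standardized Bernoulli$(r_1)$ entries, each with characteristic function $\phi$. Put $\Phi(\theta)=\prod_i\phi(\theta_i)$ and $d(u)=\sin^2\{u/(2\sqrt{r_1r_0})\}$. For real $y$, our target is
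$$
m_a(y)=\mathbb Ee^{\mathrm i\Xi_{a,y}},\qquad \Xi_{a,y}=y_\perp^\top\eta+\|Hy\|L_{K,a},
$$
where $\eta$ and $L_{K,a}$ are independent.

**Lemma A1.** *Let $y,\theta\in\mathbb C^n$.*

*(i) If $y^\top\theta=0$ and $\|\theta\|_3\le c$, then $|\Phi(y+\theta)e^{\theta^\top\theta/2}-\Phi(y)|\le C\|\theta\|_3e^{C\|y\|^2}$.*

*(ii) If $\theta$ is real, then $|\Phi(y+\theta)|\le\exp\{C\|y\|^2-c_0\sum_id(\theta_i)\}$.*

*Proof.* (i) For scalars with $|\theta|\le c$,
$$
|\phi(y+\theta)e^{y\theta+\theta^2/2}|\le\exp(C|y|^2+C|\theta|^3).
$$
For $|y|\le c$ this follows from $\log\phi(w)=-w^2/2+O(|w|^3)$. For $|y|>c$ it follows from Hoeffding's bound $|\phi(w)|\le e^{C|w|^2}$. Multiplying over coordinates shows that $s\mapsto\Phi(y+s\theta)e^{s^2\theta^\top\theta/2}$ is bounded by $Ce^{C\|y\|^2}$ on $|s|\le c/\|\theta\|_3$. Apply Schwarz's lemma at $s=1$.

(ii) Consider one coordinate. If $|y|>1$, use $|\phi(y+\theta)|\le e^{C|y|^2}$ and $d\le1$. If $|y|\le1$, then $\phi(y+\theta)=\phi(\mathrm i\,\mathrm{Im}\,y)\,\tilde\phi(\mathrm{Re}\,y+\theta)$. Here $\tilde\phi$ belongs to a tilted two-point law with weights bounded below, so $|\tilde\phi(u)|\le e^{-c\,d(u)}$. Finish with $d(u+v)\ge d(u)/2-d(v)$. ∎

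We next condition on a blurred copy of the covariates. This fixes the acceptance ellipsoid while leaving the fine digits of the covariates random.

Let $\delta>0$ be a small constant, fixed in Lemmas A4 and A6. Let $\Lambda=n^{C_1K}$, with $C_1\ge3$ fixed in Lemma A5. Put $G=\{1,\dots,\lfloor\delta n\rfloor\}$, and set $h_i=n^{-5}/\Lambda$ for $i\in G$ and $h_i=n^{-5}$ otherwise. Let $X_i^*=X_i+h_ie_i$, where the $e_i$ are independent of everything else with density $\prod_k(1-|u_k|)_+$. The box
$$
\mathcal X=\{x:\|x_i-X_i^*\|_\infty\le h_i\text{ for all }i\}
$$
contains both $X$ and $X^*$. A star marks quantities computed from $X^*$.

**Lemma A2.** *Fix $c_1>0$. With probability tending to one, $X^*$ has the following properties.*

*(i) Given $X^*$, the $X_i$ are independent with densities at most $e^{o(n)}$. For $i\notin G$, the density is at most $n^{CK}$, and the characteristic function satisfies $|\chi_i(t)|\le n^{CK}\|t\|^{-c}$ for $\|t\|\ge1$. These constants do not depend on $C_1$.*

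*(ii) Every $x\in\mathcal X$ satisfies the bounds in Condition 1(ii) with $2C_0$ and $2b_n$. Its matrices $S$ and $H$ are within $n^{-4}$ of $S_*$ and $H_*$ in operator norm.*

*(iii) Every $x\in\mathcal X$ satisfies*
$$
J(x):=\int\exp\Big\{-c_0\sum_{i\in G}d\big(n^{-1/2}(t_0+t^\top x_i)\big)\Big\}\,dt_0\,dt\le n^{-K},
$$
*where the integral is over $|t_0|\le\pi\sqrt{nr_1r_0}$ and $c_1\sqrt n/b_n\le\|t\|\le n\Lambda$.*

*Proof.* (i) Let $g_i$ be the density of $X_i^*$. With probability tending to one, all $X_i^*$ lie in a cube of side $n^{C}$. A union bound then gives $g_i(X_i^*)\ge n^{-C'K}$ for all $i$, with probability tending to one. Bayes' formula yields the density bounds.

The triangular density is the characteristic function of a vector $F$ with independent Fejér coordinates, and $\mathbb P(\|F\|>u)\le CK^{3/2}/u$. Hence
$$
|\chi_i(t)|\le\frac{h_i^{-K}}{g_i(X_i^*)}\Big\{\sup_{\|t'\|\ge\|t\|/2}|\mathbb Ee^{\mathrm it'^\top X_i}|+\mathbb P(\|F\|>h_i\|t\|/2)\Big\},
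$$
which gives the decay.

(ii) This holds because each row moves by at most $2\sqrt K\,n^{-5}$ within the box.

(iii) By Condition 1(i),
$$
\mathbb E\,d\big(n^{-1/2}(t_0+t^\top X_i)\big)\ge c\min(\sigma_n^2\|t\|^2/n,1).
$$
So the integrand of $J(X)$ has mean at most $\exp\{-c\min(\sigma_n^2\|t\|^2,n)\}$. The region $\|t\|\le n$ contributes at most $n^{CK}\exp(-c\sigma_n^2n/b_n^2)$, and the rest contributes at most $e^{o(n)-cn}$. Both are $o(n^{-K})$ by Condition 1(iii). Apply Markov's inequality, and note that the exponent in $J$ varies by $o(1)$ over $\mathcal X$. ∎

Through Lemma A7 we fix such an $X^*$, and all probabilities are conditional on it. Error terms are uniform over $X^*$ and $x\in\mathcal X$.

### A1.2. The smoothed acceptance set

Let $Q(u)=[-u,u]^K$, and let $\iota_1,\iota_2$ be the indicators of $Q(K\Lambda)$ and $Q((K+1)\Lambda)$. Define two even kernels through their Fourier transforms:
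$$
\hat\kappa=\frac{\iota_1*\iota_2}{(2K\Lambda)^K},\qquad \hat\kappa_+=\frac{\iota_1*\iota_1+\iota_2*\iota_2}{2(2K\Lambda)^K}.
$$
The first is a de la Vallée Poussin kernel, with $0\le\hat\kappa\le1$ and $\hat\kappa=1$ on $Q(\Lambda)$. The arithmetic–geometric mean inequality gives $|\kappa|\le\kappa_+$. Also $\|\kappa_+\|_\infty\le e^{o(n)}$ and $\hat\kappa_+(0)\le(1+e)/2<2$. Both transforms vanish for $\|t\|>n\Lambda$. For $\|t\|\le n$, both are within $n^{-K}$ of their values at zero.

**Lemma A3.** *For $x\in\mathcal X$, $\kappa'\in\{\kappa,\kappa_+\}$ and $y\in\mathbb C^n$, put*
$$
D(u,y)=|\mathcal Z|^{-1}\sum_{z\in\mathcal Z}\kappa'(W(z)-u)\,e^{\mathrm iy^\top\xi(z)}.
$$
*Then $|D(u,y)|\le C^Ke^{C\|y\|^2}$. Let $\varphi_S$ be the $\mathcal N(0,S^2)$ density. For each fixed $A\ge1$, uniformly over $\|S^{-1}u\|^2\le2AK$ and $\|y\|^2\le AK$,*
$$
D(u,y)=\varphi_S(u)\,e^{\mathrm iy^\top OS^{-1}u}\big\{\hat\kappa'(0)\Phi(y_\perp)+o(1)e^{C\|y\|^2}\big\}.
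$$

*Proof.* Under the CRE, $\xi$ is distributed as $\eta$ given $\mathbf 1^\top\eta=0$. Write $\mathbf t=(t_0,t)$ and $\mathbf u=(0,S^{-1}u)$. Fourier inversion and Stirling's formula give
$$
D(u,y)=\frac{1+o(1)}{(2\pi)^{K+1/2}\det S}\int_{|t_0|\le\pi\sqrt{nr_1r_0}}\hat\kappa'(S^{-1}t)\,e^{-\mathrm i\mathbf t^\top\mathbf u}\,\Phi(y+U\mathbf t)\,d\mathbf t. \tag{A4}
$$

*Large frequencies.* Let $\Theta=\sum_id((U\mathbf t)_i)$, and take small constants $c''\ll c'$. There are three regions.

- If $\|\mathbf t\|\le c'\sqrt n/b_n$, then (A2) and $\sin^2v\ge v^2-|v|^3$ give $\Theta\ge c\|\mathbf t\|^2$.
- If $\|\mathbf t\|>c'\sqrt n/b_n$ and $\|t\|\le c''\sqrt n/b_n$, then $d(u+v)\ge d(u)/2-d(v)$ gives $\Theta\ge ct_0^2-C\|t\|^2\ge c\|\mathbf t\|^2$.
- Otherwise $\|S^{-1}t\|\ge c_1\sqrt n/b_n$ for a suitable $c_1$. By Lemmas A1(ii) and A2(iii), this region contributes at most $C^Kn^{-K}e^{C\|y\|^2}$. The centering by $\bar x$ is removed by shifting $t_0$, which ranges over a full period of $d$.

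Together with Lemma A1(ii), these bounds prove the first claim.

Choose $\varrho$ with $\varrho^2/K\to\infty$, $\varrho^2\le K\log n$ and $b_n\varrho^3/\sqrt n\to0$. Call a term negligible if it is $o(e^{-BK})$ for every fixed $B$. The bounds above show that $\|\mathbf t\|\ge\varrho$ contributes negligibly.

*Small frequencies.* Put $\mathbf v=U^\top y$ and $\mathbf d=-\mathbf u-\mathrm{Im}\,\mathbf v$, so that $\|\mathbf d\|=o(\varrho)$. Restrict (A4) to the cylinder with axis along $\mathbf d$ and with radius and half-length $\varrho$. Replace $\hat\kappa'$ there by $\hat\kappa'(0)$. Both changes are negligible. For complex $\mathbf t$ of norm $O(\varrho)$, Lemma A1(i) and (A2) give
$$
\Phi(y+U\mathbf t)=e^{-(\mathbf t+\mathbf v)^\top(\mathbf t+\mathbf v)/2}\{\Phi(y_\perp)+o(1)e^{C\|y\|^2}\}.
$$
Shift the contour in the axial variable by $\mathrm i\mathbf d$. On the two connecting pieces the integrand is at most $\exp\{O(AK)-\|\mathrm{Re}\,\mathbf t\|^2/4\}$, so they are negligible.

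On the shifted contour, $\mathbf t+\mathbf v=\mathbf s-\mathrm i\mathbf u$ with $\mathbf s$ real, and
$$
-\mathrm i\mathbf t^\top\mathbf u-\tfrac12(\mathbf t+\mathbf v)^\top(\mathbf t+\mathbf v)=-\tfrac12\|\mathbf s\|^2-\tfrac12\|\mathbf u\|^2+\mathrm i\mathbf v^\top\mathbf u.
$$
The range of $\mathbf s$ has standard Gaussian measure $1-o(1)$. Integrating proves the claim. Negligible terms are absorbed because $|e^{-\|\mathbf u\|^2/2+\mathrm i\mathbf v^\top\mathbf u}|\ge e^{-3AK}$. ∎

Fix $A\ge1$ and $0<a\le AK$. Put
$$
\mathcal E_a=\{u:\|S_*^{-1}u\|^2\le a\},\qquad \psi=1_{\mathcal E_a}/p_a.
$$
Since $p_a=\int_{\mathcal E_a}\varphi_{S_*}$, we have $\|\psi\|_1\le C^Ke^{AK/2}$.

When $n_1=n_0$, the assignments $z$ and $\mathbf 1-z$ are accepted together. In that case let $\mathcal Z^\circ=\{z\in\mathcal Z:z_1=1\}$ and $f_y=\cos(y^\top\xi)$. Otherwise let $\mathcal Z^\circ=\mathcal Z$ and $f_y=e^{\mathrm iy^\top\xi}$. On $\mathcal Z^\circ$ define the measures
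$$
\mu(z)=\frac{\psi(W(z))}{|\mathcal Z^\circ|},\qquad \bar\mu(z)=\frac{(\psi*\kappa)(W(z))}{|\mathcal Z^\circ|},\qquad \nu(z)=\frac{(\psi*\kappa_+)(W(z))}{|\mathcal Z^\circ|}.
$$
We write $\mu(f)$ for an integral. By symmetry, $\mu(f_y)$ equals the integral of $e^{\mathrm iy^\top\xi}$ against the analogous measure on all of $\mathcal Z$, and likewise for $\bar\mu$ and $\nu$.

Integrate Lemma A3 against $\psi$. The set $S^{-1}\mathcal E_a$ lies between the balls of squared radii $a(1\pm n^{-3})$. By (A3) and Lemma A2(ii), uniformly in $a$ and in bounded real $y$,
$$
\bar\mu(f_y)=m_a(y)+o(1)=\bar\mu_*(f_y)+o(1). \tag{A5}
$$
Moreover,
$$
|\bar\mu|\le\nu,\qquad \nu(1)\le2,\qquad \nu(z)\le\frac{e^{o(n)}}{|\mathcal Z|},\qquad \nu(e^{y^\top\xi})\le Ce^{C\|y\|^2}\quad(y\in\mathbb R^n). \tag{A6}
$$
For the last bound, use the first claim of Lemma A3 when $\|y\|^2>AK$. Otherwise use the second claim at $-\mathrm iy$, together with $\mathbb Ee^{sL_{K,a}}\le e^{s^2/2}$, which follows from Anderson's inequality.

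## A2. Tuples of Assignments

For a tuple $\mathbf z=(z^1,\dots,z^j)$, $j\ge0$, let $\mathbf Z$ have rows $\mathbf 1,z^1,\dots,z^j$. Let $\mathbf Z_I$ be its restriction to the columns in $I$, and put
$$
\varsigma_\gamma(\mathbf z)=\min\{\|\beta^\top\mathbf Z_I\|:\|\beta\|=1,\ |I|\ge(1-\gamma)n\}.
$$
Call $\mathbf z$ *regular* if $\varsigma_{3\delta}(\mathbf z)\ge n^{-20}$. Call it *typical* if it has the following three properties.

- **(T1)** $\varsigma_\gamma(\mathbf z)\ge n^{-2}$.
- **(T2)** If $|I|\ge(1-3\delta)n$ and $z'\in\{0,1\}^I$ is within distance $n^{-10}$ of the row space of $\mathbf Z_I$, then $z'$ or $\mathbf 1-z'$ is a row of $\mathbf Z_I$.
- **(T3)** The matrix with rows $\xi(z^l)$ has operator norm at most $C_2\sqrt n$.

We will have $6\delta\le\gamma$, so typical tuples are regular. Regular tuples have distinct entries. The empty tuple and all single assignments are regular.

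**Lemma A4.** *There are $\gamma$ and $C_2$ such that the following hold for every sufficiently small constant $\delta$ and all $j\le\delta n/2$.*

*(i) $\nu^{\otimes j}(\mathbf z\text{ is not typical})\le C^je^{-cn}$.*

*(ii) If $\mathbf z$ is typical, $z'\in\mathcal Z$ and $(\mathbf z,z')$ is not regular, then $z'$ differs from some $z^l$ or $\mathbf 1-z^l$ in at most $3\delta n$ coordinates.*

*Proof.* We use two facts. First, the Bernoulli$(r_1)$ product law gives each $z\in\mathcal Z$ mass at least $1/\{(n+1)|\mathcal Z|\}$. By (A6), prescribing $q$ coordinates therefore leaves $\nu$-mass at most $e^{o(n)}(1-1/C_0)^q$.

Second, a subspace $\mathcal V\subset\mathbb R^I$ of dimension at most $j$ has a set $I_0$ of at most $j$ pivots such that $\|v\|_\infty\le j\max_{i\in I_0}|v_i|$ on $\mathcal V$. To see this, take a maximal minor of a basis and use Cramer's rule. Consequently, a vector that is within $\epsilon$ of $\mathcal V$ and vanishes on $I_0$ has sup norm at most $(j+1)\epsilon$.

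In the next two steps we single out a row $z^l$, fix the other rows, and let $\mathcal V$ be their span on $I$.

*Failure of (T1).* Suppose $\|\beta^\top\mathbf Z_I\|<n^{-2}$ for a unit vector $\beta$. Some $l\ge1$ has $|\beta_l|>1/n$, since otherwise the row $\mathbf 1$ would dominate. Then $z^l_I$ is within $1/n$ of $\mathcal V$, so it is determined by its pivot values. Given the other rows, such $z^l$ have mass at most
$$
e^{o(n)}\,2^j\binom n{\le\gamma n}(1-1/C_0)^{(1-\gamma)n}.
$$
This is at most $e^{-cn}$ once $\gamma$ is small. Fix such a $\gamma$.

*Failure of (T2) when (T1) holds.* Let $z'$ be a violating vector, within $n^{-10}$ of $\beta^\top\mathbf Z_I$. By (T1), $\|\beta\|\le n^3$. Some $l\ge1$ has $|\beta_l|>n^{-2}$, since $z'$ is not constant. Round $\beta_l$ to $\tilde\beta\in n^{-11}\mathbb Z$. Then $z'-\tilde\beta z^l$ is within $2n^{-10}$ of $\mathcal V$.

Classify the pairs $(z',z^l)$ by $I$, by $\tilde\beta$ and by their pivot values. There are at most $n^{15}4^j\binom n{\le3\delta n}$ classes. Within a class, the vectors $z'-\tilde\beta z^l$ agree up to $n^{-9}$ in sup norm. So $z^l_I$ is determined by the class unless $\tilde\beta$ is within $n^{-9}$ of $\pm1$.

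Suppose $\tilde\beta$ is within $n^{-9}$ of $1$. For $-1$, replace $z^l$ by $\mathbf 1-z^l$. The integer vector $w=z'-z^l_I$ is common to the class, is nonzero, and is within $n^{-8}$ of $\mathcal V$. The nearest point of $\mathcal V$ has norm at least $1/2$, so its coefficient vector has norm at least $1/(2n)$. Yet this point has norm at most $n^{-8}$ on the zero set of $w$. By (T1), that zero set has fewer than $(1-\gamma)n$ elements. Thus $w$ has at least $\gamma n/2$ nonzero entries, and each determines the corresponding entry of $z^l$.

Every class therefore has mass at most $e^{o(n)}(1-1/C_0)^{\gamma n/2}$. For small $\delta$, the total is at most $e^{-cn}$. In both steps, summing over $l$ and integrating the other rows costs a factor of at most $j2^j$.

*Failure of (T3).* For unit vectors $\beta$ and $y$, (A6) bounds the integral of $\exp\{\sqrt n\sum_l\beta_ly^\top\xi(z^l)\}$ by $C^je^{Cn}$. Apply Markov's inequality and a union bound over $1/4$-nets of total size at most $9^{j+n}$. Taking $C_2$ large completes (i).

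For (ii), there are $I$ with $|I|\ge(1-3\delta)n$ and a unit vector $(\beta,\beta')$ such that $\|\beta^\top\mathbf Z_I+\beta'z'_I\|<n^{-20}$. Property (T1) forces $|\beta'|>n^{-4}$. So $z'_I$ is within $n^{-16}$ of the row space, and (T2) applies. Finally, $z'_I$ is not constant when $3\delta<1/C_0$. ∎

**Lemma A5.** *The constant $C_1$ can be chosen so that the following holds. Let $B\subset\{1,\dots,n\}$, and let $\boldsymbol\zeta$ be a $j\times n$ matrix with $j\le\delta n/2$. Suppose that $\|\beta^\top\boldsymbol\zeta_I\|\ge n^{-20}\|\beta\|$ whenever $I$ omits $B$ and at most $3\delta n$ other indices. Put $W_l=n^{-1/2}\sum_i\zeta_{li}X_i$. Then, conditionally on $(X_i)_{i\in B}$, for integrable $\psi_1,\dots,\psi_j$,*
$$
\Big|\mathbb E\prod_l\psi_l(W_l)-\mathbb E\prod_l(\psi_l*\kappa)(W_l)\Big|\le n^{-Kn}\prod_l\|\psi_l\|_1.
$$

*Proof.* The characteristic function of $(W_1,\dots,W_j)$ at $t=(t_1,\dots,t_j)$ has modulus $\prod_{i\notin B}|\chi_i(\theta_i)|$, where $\theta_i=n^{-1/2}\sum_l\zeta_{li}t_l$.

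By the Cauchy–Binet formula, there are disjoint $j$-sets $I_1,I_2$ outside $B\cup G$ whose minors have modulus at least $n^{-21j}$. Cauchy–Schwarz, a change of variables and Plancherel's identity give
$$
\int\prod_{i\in I_1\cup I_2}|\chi_i(\theta_i)|\,dt\le n^{CKj}.
$$

Suppose $t\notin Q(\Lambda)^j$. Then at least $\delta n$ indices outside $B\cup G\cup I_1\cup I_2$ have $\|\theta_i\|\ge n^{-22}\Lambda$. Otherwise, deleting those indices as well would contradict the hypothesis on $\boldsymbol\zeta$. By Lemma A2(i), the integral of the modulus over all such $t$ is at most
$$
n^{CKj}\{n^{CK}(n^{-22}\Lambda)^{-c}\}^{\delta n}.
$$
This is at most $n^{-Kn}$ for large $C_1$. The claim follows by Fourier inversion, because $1-\prod_l\hat\kappa(t_l)$ lies in $[0,1]$ and vanishes on $Q(\Lambda)^j$. ∎

For a regular tuple, the rows $\xi(z^l)$ satisfy this hypothesis with $B=\emptyset$. For a typical tuple, they satisfy it with any $B$ of size at most $3\delta n$.

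## A3. Uniform Approximation over Potential Outcomes

Fix a large $\lambda$, put $N=\lambda n$, and suppose $p_a|\mathcal Z^\circ|\ge N$. Retain each $z\in\mathcal Z^\circ$ with $W(z)\in\mathcal E_a$ independently with probability $\vartheta=N/(p_a|\mathcal Z^\circ|)$. Call the retained set $\mathcal A'$, and put $\mu'(z)=1\{z\in\mathcal A'\}/N$. Then $\mathbb E(\mu'\mid X)=\mu$.

Let $k$ be the largest even integer below $c_2n/\log\lambda$, where $c_2$ is a small constant. Let $\mathcal G$ be the event that every tuple of at most $k$ distinct elements of $\mathcal A'$ is regular and satisfies (T3). Write $\mu'(\mathbf z)=\prod_l\mu'(z^l)$, and define $\mu(\mathbf z)$ similarly.

**Lemma A6.** *For $0\le j\le k$ and any nonrandom function $g$ on $j$-tuples with $|g|\le1$,*
$$
\mathbb E\Big\{1_{\mathcal G^c}\sum_{\mathbf z\text{ regular}}\mu'(\mathbf z)\Big\}\le e^{-cn}, \tag{A7}
$$
$$
\Big|\mathbb E\Big\{1_{\mathcal G}\sum_{\mathbf z\text{ distinct}}g(\mathbf z)\mu'(\mathbf z)\Big\}-\mathbb E\,\bar\mu^{\otimes j}(g)\Big|\le e^{-cn}. \tag{A8}
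$$

*Proof.* In Steps 1 and 2 we allow $j\le2k$.

*Step 1: regular tuples.* Summing Lemma A5 over regular tuples gives
$$
\Big|\mathbb E\sum_{\mathbf z\text{ regular}}g(\mathbf z)\mu'(\mathbf z)-\mathbb E\,\bar\mu^{\otimes j}(g1_{\rm regular})\Big|\le n^{-Kn}\|\psi\|_1^j\le e^{-n}. \tag{A9}
$$
With (A6) and Lemma A4(i), it follows that
$$
\mathbb E\sum_{\mathbf z\text{ regular, not typical}}\mu'(\mathbf z)\le C^je^{-cn}. \tag{A10}
$$

*Step 2: irregular extensions.* We claim that
$$
\mathbb E\sum_{\mathbf z\text{ typical}}\mu'(\mathbf z)\,\#\{z'\in\mathcal A'\setminus\mathbf z:(\mathbf z,z')\text{ is not regular}\}\le C^je^{-cn}. \tag{A11}
$$
By Lemma A4(ii), for each such $z'$ there is a vector $\zeta=\xi(z')\mp\xi(z^l)$ that equals a constant $\zeta_0$ outside a set $B$ with $|B|\le3\delta n$. This constant is $0$ or $(1-2r_1)/\sqrt{r_1r_0}$. The vector $\zeta$ is nonzero, because $\mathcal Z^\circ$ contains no pair with $\xi(z')=-\xi(z^l)$.

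For small $\delta$, there are at most $|\mathcal Z|^{1/2}$ possible vectors $\zeta$. Given $\mathbf z$, the vector $\zeta$, the index $l$ and the sign determine $z'$. If both $z'$ and $z^l$ are accepted, then $W_\zeta:=n^{-1/2}\sum_i\zeta_iX_i\in2\mathcal E_a$.

For each fixed $\zeta$,
$$
\mathbb E\Big[1\{W_\zeta\in2\mathcal E_a\}\sum_{\mathbf z\text{ typical}}\mu(\mathbf z)\Big]\le C^je^{o(n)}\operatorname{vol}(\mathcal E_a).
$$
There are two cases.

- If $\zeta_0=0$, condition on $(X_i)_{i\in B}$. Lemma A5 and (A6) bound the conditional mean of the sum by $2^j+1$. Some $|\zeta_i|\ge1$, so Lemma A2(i) gives $\mathbb P(W_\zeta\in2\mathcal E_a)\le e^{o(n)}\operatorname{vol}(\mathcal E_a)$.
- If $\zeta_0\ne0$, then $|\zeta_0|\ge1/n$. By (T1), Lemma A5 applies with this $B$ to the rows $\zeta,\xi(z^1),\dots,\xi(z^j)$. Use it with the functions $1_{2\mathcal E_a},\psi,\dots,\psi$, and note that $|1_{2\mathcal E_a}*\kappa|\le e^{o(n)}\operatorname{vol}(\mathcal E_a)$.

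Retaining $z'$ costs an independent factor $\vartheta$, and
$$
\vartheta\operatorname{vol}(\mathcal E_a)=N\|\psi\|_1/|\mathcal Z^\circ|\le e^{o(n)}/|\mathcal Z|.
$$
Summing over $\zeta$, $l$ and the sign proves (A11).

*Step 3: the exceptional event.* Suppose that $\mathbf z$ is a regular tuple from $\mathcal A'$ and that $\mathcal G$ fails. Take an offending set of size at most $k$, and append its new elements to $\mathbf z$ one at a time. Irregularity and failure of (T3) pass to larger tuples, so the final tuple is not typical.

The first nontypical tuple in this chain is either regular, or an irregular one-element extension of a typical tuple. These properties do not depend on the order of the appended elements. By (A10) and (A11), the left side of (A7) is therefore at most
$$
2\sum_{q=0}^k\frac{N^q}{q!}\,C^{j+q}e^{-cn}\le2C^{2k}(eN/k)^ke^{-cn}.
$$
For large $\lambda$, we have $C^{2k}(eN/k)^k\le e^{3c_2n}$. Taking $c_2$ small proves (A7).

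On $\mathcal G$, the distinct tuples from $\mathcal A'$ are exactly the regular ones. So (A8) follows from (A7), (A9) and Lemma A4(i). ∎

**Lemma A7.** *Let $F(y)=\mu'(f_y)-\bar\mu_*(f_y)$. For each fixed $T\ge1$,*
$$
\Big[\mathbb E\Big\{1_{\mathcal G}\sup_{\|y\|\le T}|F(y)|^k\Big\}\Big]^{1/k}\le\operatorname{err}(\lambda):=C\lambda^{-1/2}e^{CT\sqrt{\log\lambda}}.
$$

*Proof.* *A fixed direction.* Let $y$ range over a bounded set. Let $f$ be the real or imaginary part of $f_y$, and put $m=\bar\mu_*(f)$. Grouping equal elements by set partitions $\pi$ of $\{1,\dots,j\}$ gives
$$
\mu'(f)^j=\sum_\pi N^{|\pi|-j}\sum_{(z^P)_{P\in\pi}\text{ distinct}}\ \prod_{P\in\pi}f(z^P)^{|P|}\mu'(z^P).
$$
We have $\sum_\pi N^{|\pi|-j}\le\prod_{q<j}(1+q/N)\le2^j$ and $|m|\le2$. Apply (A8), the binomial theorem and the exponential formula for set partitions. Up to an error of at most $4^ke^{-cn}$, the quantity $\mathbb E[1_{\mathcal G}\{\mu'(f)-m\}^k]$ equals the mean of the $k$th derivative at zero of
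$$
s\mapsto\exp\{-sm+N\bar\mu(e^{sf/N}-1)\}.
$$
On the circle $|s|=\sqrt{kN}$, (A5) and (A6) bound the modulus of the exponent by $o(1)\sqrt{kN}+2k\le3k$. Cauchy's estimate bounds the derivative by $(e^3\sqrt{k/N})^k$. Since $e^{-cn/k}\le\lambda^{-1/2}$ for small $c_2$, we obtain
$$
[\mathbb E\{1_{\mathcal G}|F(y)|^k\}]^{1/k}\le C\lambda^{-1/2}. \tag{A12}
$$

*All directions.* Let $g\sim\mathcal N(0,s^2I_n/n)$, where $s^2=T\sqrt{n/(k-1)}$. For fixed $\lambda$, $s$ is bounded. Because $\|\xi\|^2=n$ for every assignment,
$$
F(y)=e^{s^2/2}\,\mathbb E_gF(y+g).
$$
The likelihood ratio of $y+g$ with respect to $g$ has $L^{k/(k-1)}$ norm $\exp[n\|y\|^2/\{2s^2(k-1)\}]$. This is at most $e^{s^2/2}$ when $\|y\|\le T$. Also $\mathbb P(\|g\|>2s)\le e^{-cn}$, and $|F|\le|F(0)|+4$ everywhere. Hölder's inequality now gives
$$
\sup_{\|y\|\le T}|F(y)|\le e^{s^2}\big[\mathbb E_g|F(g)|^k1\{\|g\|\le T+2s\}\big]^{1/k}+e^{s^2/2-cn}\{|F(0)|+4\}.
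$$
Take $L^k$ norms on $\mathcal G$, and apply Fubini's theorem and (A12). ∎

We now remove the thinning and the conditioning on $X^*$. Write $\mu_a$ for $\mu$.

**Proposition A1.** *Consider a nonrandom family of $O(n)$ thresholds $a\le AK$ with $\min_ap_a|\mathcal Z|/n\to\infty$.*

*(i) For each $T$, $\max_a\sup_{\|y\|\le T}|\mu_a(f_y)-m_a(y)|\to0$ in probability.*

*(ii) For each $\epsilon>0$ there is $u$ such that, with probability tending to one,*
$$
\max_a\sup_{\|y\|=1}\mu_a\big((y^\top\xi)^21\{|y^\top\xi|>u\}\big)\le\epsilon.
$$

*Proof.* (i) For any fixed large $\lambda$,
$$
\sup_{\|y\|\le T}|\mu_a(f_y)-\bar\mu_*(f_y)|\le\mathbb E\Big(1_{\mathcal G}\sup_{\|y\|\le T}|F(y)|\,\Big|\,X\Big)+\mathbb E\big[1_{\mathcal G^c}\{\mu'(1)+2\}\,\big|\,X\big].
$$
By Lemma A7 and Jensen's inequality, the first term exceeds $2\operatorname{err}(\lambda)$ with probability at most $2^{-k}$. The second term has mean at most $3e^{-cn}$, by (A7) with $j=0$ and $j=1$. Take a union bound over $a$, use (A5), and let $\lambda\to\infty$.

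(ii) Let $\mathcal B=\{z:|y^\top\xi(z)|>u\}$. On $\mathcal G$, split $\mathcal A'\cap\mathcal B$ into sets of size at most $k$, and apply (T3) to each. Off $\mathcal G$, use $(y^\top\xi)^2\le n$. Averaging over the thinning gives
$$
\mu_a\big((y^\top\xi)^21_{\mathcal B}\big)\le C_2^2\Big\{\frac1\lambda+\frac nk\,\mu_a(\mathcal B)\Big\}+n\,\mathbb E\{1_{\mathcal G^c}\mu'(1)\mid X\}.
$$
By (A7), the last term is $o_{\mathbb P}(1)$ uniformly in $a$. Since $1-\mathrm{Re}\,m_a(sy)\le s^2/2$, part (i) and the truncation inequality for characteristic functions give $\mu_a(\mathcal B)\le C/u^2+o_{\mathbb P}(1)$, uniformly in $a$ and $y$. Choose $\lambda$ large, and then $u$ large. ∎

## A4. Proofs of the Main Results

**Proof of Theorem 1.** Fix a small $\epsilon>0$, and define $a_l$ by $p_{a_l}=(1-\epsilon)^{l+1}$ for $l\ge0$. By Markov's inequality, $a_l\le K/\epsilon$. Let $\mathcal A_l^*=\{z\in\mathcal Z:W(z)\in\mathcal E_{a_l}\}$. For $l<0$, put $a_l=\infty$ and $\mathcal A^*_l=\mathcal Z$.

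Consider first the thresholds with $p_a|\mathcal Z|\ge N_n/2$. By (A1) and Lemma A2(ii), $M$ and $\|S_*^{-1}W\|^2$ agree up to a factor $1\pm2/n$. By (A3), consecutive grid points have ratio at least $1+2\epsilon/K$. Hence
$$
a_{l+1}\le a<a_l\quad\Longrightarrow\quad\mathcal A^*_{l+2}\subset\mathcal A_a\subset\mathcal A^*_{l-1}.
$$
Only $O(n)$ grid points are involved, so Proposition A1 applies to them.

Taking $y=0$ there gives $|\mathcal A_l^*|=p_{a_l}|\mathcal Z|\{1+o_{\mathbb P}(1)\}$ uniformly. Thus $N_a/(p_a|\mathcal Z|)=1+O(\epsilon)+o_{\mathbb P}(1)$. The uniform laws on $\mathcal A_a$ and $\mathcal A^*_{l+2}$ are within $O(\epsilon)+o_{\mathbb P}(1)$ in total variation. The laws of $L_{K,a}$ and $L_{K,a_{l+2}}$ are within $O(\epsilon)$. Letting $\epsilon\to0$ proves (i) for these thresholds, and shows that for every $T$,
$$
\sup_a\sup_{\|y\|\le T}\big|\mathbb E_ae^{\mathrm iy^\top\xi}-m_a(y)\big|\to0\quad\text{in probability}. \tag{A13}
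$$
At the threshold with $p_a|\mathcal Z|=N_n/2$, we have $N_a<N_n$ with probability tending to one. So all thresholds with $N_a\ge N_n$ are covered.

For a fixed small $\epsilon$, $\mathbb P_a$ is at most twice the uniform law on $\mathcal A^*_{l-1}$, with probability tending to one. Therefore Proposition A1(ii) holds with $\mathbb P_a$ in place of $\mu_a$. When $\mathcal A^*_{l-1}=\mathcal Z$, we use instead that $y^\top\xi$ has bounded fourth moment under the CRE for unit $y$.

By a diagonal argument, there are covariate events of probability tending to one on which (A13) and this asymptotic uniform integrability hold deterministically. Take any sequence of covariates from these events, any admissible thresholds, and any $y=\tilde y/\|\tilde y\|$.

The variable $\Xi_{a,y}$ has mean zero, variance $1-(1-v_{K,a})R^2$ and bounded fourth moment. Along any subsequence on which it converges in law, (A13) shows that $y^\top\xi$ has the same limit. Uniform integrability and (A1) give (ii).

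In the setting of (iii), $\|y_\perp\|_\infty\le\epsilon_n^{1/2}+\max_iH_{ii}^{1/2}\to0$. By Lindeberg's theorem, $\Xi_{a,y}$ and (1) have the same subsequential limits. These limits are continuous because $R^2\le\rho$. Pólya's theorem gives (iii). ∎

**Proof of Theorem 2.** Take the $\min(N,\lfloor n/2\rfloor)$ most probable assignments. Let $\mathcal V$ be the orthogonal complement of these assignments, of $\mathbf 1$ and of the covariate columns. Then $\dim\mathcal V\ge n/4$. An extreme point $y$ of $\mathcal V\cap[-1,1]^n$ has at least $\dim\mathcal V$ entries equal to $\pm1$. Set $Y(1)=Y(0)=y$. Then $R^2=0$, $\ell_Y\le4/n$, and $\hat\tau=0=\tau$ on each selected assignment. ∎

**Proof of Corollary 1.** Define $a'$ and $a''$ by $p_{a'}|\mathcal Z|=2N_n$ and $p_{a''}|\mathcal Z|=N_n^{-1/4}$. For all $a$,
$$
e^{-a/2}\le\frac{p_a\,\Gamma(K/2+1)}{(a/2)^{K/2}}\le1.
$$
Since $p_{a'}\le e^{-cn}$ and $K\log K=o(n)$, we get $a'\to0$. The proof of Theorem 1 gives $N_{a'}\ge N_n$, and hence $M_{(N_n)}\le a'$, with probability tending to one. As $L_{K,a}^2\le a$, part (i) follows.

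Lemma A5 with $j=1$ and (A6) give $\mathbb E\{\mu_{a''}(1)\mid X^*\}\le3$. So the expected number of assignments with $W(z)\in\mathcal E_{a''}$ is at most $3N_n^{-1/4}\to0$. Thus $M_{(1)}\ge(1-2/n)a''$ with probability tending to one. The display gives $a'/a''\le(3N_n^{5/4})^{2/K}$, which proves (ii). ∎

**Proof of Theorem 3.** We argue along arbitrary admissible sequences, as in the proof of Theorem 1. Stochastic orders refer to $\mathbb P_a$, and $V=V_{\tau\tau}$. Put $\Sigma=S_1^2+S_0^2$ and $\Psi=\max_{z,i}\{Y_i(z)-\bar Y(z)\}^2$. Since $nV\le C\Sigma$, we have $\ell_Y\le C\omega_Y$, so Theorem 1(iii) applies.

Theorem 1(ii) gives $\mathbb E_a(y^\top\xi)^2\le2\|y\|^2$ for all $y$. Hence, for any vectors $u_i$, each group mean differs from the overall mean by $O_{\mathbb P}\{n^{-1}(\sum_i\|u_i\|^2)^{1/2}\}$. Apply this to $Y_i(z)-\bar Y(z)$, to its square, to $w_i$, and to $\{Y_i(z)-\bar Y(z)\}w_i$. Using $\sum_i\|w_i\|^2\le nK$, we get
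$$
s_z^2-S_z^2=O_{\mathbb P}\big(\sqrt{\Psi\Sigma/n}\big),\qquad \|s_{z,w}-S_{z,w}\|=O_{\mathbb P}\big(\sqrt{K\Psi/n}\big).
$$
Here $S_{z,w}$ is the population covariance, and $\|S_{z,w}\|^2\le\Sigma$. Each estimator is therefore within $O_{\mathbb P}(\omega_Y^{1/2}+\omega_Y)V$ of its population version. That is,
$$
\hat V_\parallel=VR^2+o_{\mathbb P}(V),\qquad \hat V_\perp=V(1-R^2)+S^2_{\tau\setminus X}/n+o_{\mathbb P}(V).
$$

When $v\ge cV$, the law of $\sqrt v\,\varepsilon_0+\sqrt{v'}L_{K,a}$ has density $O(V^{-1/2})$. Changing $v$ and $v'$ by $o(V)$ then changes its distribution function by $o(1)$. The law is symmetric and log-concave, so by Anderson's inequality increasing $v$ cannot decrease $q_{1-\alpha/2}(v,v')$. Hence, for each small $\epsilon>0$, with probability tending to one,
$$
q_{1-\alpha/2}(\hat V_\perp,\hat V_\parallel)\ge q_{1-\alpha/2-\epsilon}\{V(1-R^2),VR^2\}.
$$
Theorem 1(iii) now gives the coverage bound. If $S^2_{\tau\setminus X}=o(nV)$, the same argument gives the matching upper bound. In Corollary 1, $|L_{K,a}|\le\sqrt a\to0$, so the two intervals have half-lengths that differ by $o_{\mathbb P}(V^{1/2})$. ∎

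**Proof of Proposition 1.** (a) We may assume $\epsilon<1$. The modulus of the characteristic function is at most $1-c\|t\|^2$ near zero, is below one away from zero, and decays polynomially. So Condition 1(i) holds with $\sigma_n=1$ and a small $\alpha_0$. Since $\max_i\|X_i\|=o_{\mathbb P}(n^{1/(2+\epsilon)})$, we may take $b_n=n^{(1-\epsilon)/(2+\epsilon)}$. The remaining requirements follow.

(b) An isotropic log-concave density is at most $2^{8K}K^{K/2}$ (Lovász and Vempala, 2007). Its one-dimensional marginals are unimodal, with unit variance and density at most one. Their characteristic functions thus have modulus at most $\min\{2/|t|,\,1-c\min(t^2,1)\}$. This gives Condition 1(i) with $\sigma_n=1$.

Adamczak et al. (2010) show that, for fixed $p\ge2$ and $n/K^{p/2}\to\infty$, the averages $n^{-1}\sum_i|v^\top X_i|^p$ approach their means in probability, uniformly over unit $v$. Taking $p=2$ and $p=3$ gives Condition 1(ii) with bounded $b_n$.

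(c) Condition 1(i) holds with $\alpha_0=1/2$, since $e^{-u/2}\le(1+u)^{-1/2}$. Part (b) applies to the $G_i$, so the triangle inequality gives Condition 1(ii). The covariate matrix divided by $\sqrt n$ moves by $O_{\mathbb P}(\sigma_n)$ in operator norm. So does $H$, and therefore $R^2$ changes by $O_{\mathbb P}(\sigma_n)$ uniformly over outcomes. ∎
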